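# A Weyl law for the approximation of Lagrangians by cotangent fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillermou–Viterbo–Zhang and Ambrosioni–Biran–Cornea proved that every closed exact Lagrangian $L$ in the unit codisc bundle of a closed $n$-manifold is a limit of iterated cones of cotangent fibres. We determine the cost of this approximation. Up to factors depending only on $n$, the least number of fibres needed to reach accuracy $\varepsilon$ is asymptotically
$$\varepsilon^{-n}\int_L(1-|p|^2)^{(n+1)/2}\,|\pi^*\mathrm{vol}|.$$
For approximation up to retracts we prove an exact asymptotic formula. We also show that the fibres over any $r$-dense set give accuracy $2(n+1)r$, and that the linear growth in $n$ is necessary.

## 1. Introduction

Let $N$ be a closed connected Riemannian manifold of dimension $n\ge1$, let $\pi:D^*N\to N$ be its unit codisc bundle, and let $k=\mathbb F_2$. A closed exact Lagrangian brane $L\subset D^*N$ defines a module over the filtered Fukaya category, still denoted $L$. So does the fibre at $x$ with constant primitive $t$; we denote this module by $V_{x,t}$.

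Modules have translations $T_c$ and natural morphisms $\tau_c:G\to T_cG$ for $c\ge0$. The interleaving distance $\gamma(G,G')$ is the infimum of $c+c'$ over pairs of morphisms $G\to T_cG'$ and $G'\to T_{c'}G$, with $c,c'\ge0$, whose two composites are $\tau_{c+c'}$.

### Known results

Answering a question of Biran and Cornea, Guillermou, Viterbo and Zhang [GVZ, Theorems 1.1 and 1.2] proved that every $L$ is a $\gamma$-limit of iterated cones of fibres. They also proved a version for sheaves. From a cover of $N$ of mesh $r<\operatorname{inj}(N)/3$, their argument gives the error $10\cdot8^n r$.

Ambrosioni, Biran and Cornea [ABC] independently proved approximability by fibres, using Lefschetz fibrations. They also studied weighted cone-length, which counts the fibres used, and its retract variant, and related them to counts of bars in Floer barcodes.

To my knowledge, neither the asymptotic number of fibres needed nor the optimal error for a given set of fibres has been determined.

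### New results

We use the following terminology.

- An object has *length* at most $l$ if it has a filtration with $l$ graded pieces of the form $V_{x,t}[d]$.
- It has *depth* at most $m$ if it has a filtration with $m$ graded pieces, each a finite direct sum of such objects.
- For $S\subset N$, $\langle S\rangle$ is the class of objects of finite length built from fibres over $S$.
- $\ell(G,\varepsilon)$ is the least length of an object $X$ with $\gamma(G,X)<\varepsilon$.
- $\ell^r(G,\varepsilon)$ is the least length of an object through which $\tau_\varepsilon:G\to T_\varepsilon G$ factors.

Thus $\ell^r\le\ell$. These are versions of the two cone-lengths of [ABC] in which all fibres are allowed. The density theorem of [GVZ] says that $\ell(L,\varepsilon)<\infty$.

The constant in our asymptotic formula is a homological analogue of a covering density. A *ball complex* is a bounded complex $\mathcal C$ of sheaves on $\mathbb R^n$ whose terms are finite direct sums of sheaves $k_B$, where $B$ is an open Euclidean ball of radius at most $1$. It *covers* an open set $U$ if there is a chain map $\mathcal C\to k_{\mathbb R^n}$, called the augmentation, whose restriction to $U$ has a right inverse in the derived category. Let $\nu(R)$ be the least number of summands of a ball complex covering $(0,R)^n$. Let $\omega_n$ be the volume of the unit ball.

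**Theorem A (Weyl law).** *The limit $\theta_n=\lim_{R\to\infty}\nu(R)/R^n$ exists, and $2/\omega_n\le\theta_n\le n^n$. Let $L$ be a closed exact Lagrangian in the interior of $D^*N$, and put*
$$\mathcal V(L)=\int_L(1-|p|^2)^{\frac{n+1}2}\,|\pi^*\mathrm{vol}_N| .$$
*Then:*

1. $\displaystyle\lim_{\varepsilon\to0}\varepsilon^n\ell^r(L,\varepsilon)=\theta_n\mathcal V(L)$.
2. $\displaystyle\theta_n\mathcal V(L)\le\liminf_{\varepsilon\to0}\varepsilon^n\ell(L,\varepsilon)\le\limsup_{\varepsilon\to0}\varepsilon^n\ell(L,\varepsilon)\le n^n\mathcal V(L)$.
3. *For all small $\varepsilon$, the morphism $\tau_\varepsilon:L\to T_\varepsilon L$ does not factor through an object of depth at most $n$.*

In particular $\theta_1=1$, and for $n=1$ we get $\ell(L,\varepsilon)\sim\varepsilon^{-1}\int_L(1-p^2)\,|dx|$. For $n\ge2$ I do not determine $\theta_n$, nor whether $\varepsilon^n\ell(L,\varepsilon)$ converges.

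**Theorem B (prescribed fibres).** *Let $S\subset N$ be finite.*

1. *Suppose every point of $N$ is within distance $r$ of $S$. Then every closed exact $L\subset D^*N$ satisfies*
$$\gamma(L,\langle S\rangle)\le2(n+1)r .$$
*The same holds for every sheaf satisfying the hypothesis of [GVZ, Theorem 1.2]. Moreover, for $\varepsilon>2(n+1)r$ there is $C=C(N,S,\varepsilon)$ such that every $L$ is within $\varepsilon$ of an object of $\langle S\rangle$ built from at most $C\operatorname{Vol}(L)$ fibres.*

2. *Suppose distinct points of $S$ are at distance at least $\sigma$. Then the zero section satisfies*
$$\gamma(0_N,\langle S\rangle)\ge\min(n\sigma,\operatorname{inj}N).$$
*Equality holds for the grid $\sigma\mathbb Z^n$ in $\mathbb R^n/\mathbb Z^n$ when $1/\sigma$ is an even integer larger than $2n$.*

Thus, if $S$ is $r$-dense and $r$-separated and $nr\le\operatorname{inj}N$, the worst-case error lies between $nr$ and $2(n+1)r$. Our approximants of the zero section have depth $n+1$, so Theorem A(3) is sharp.

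Theorem B(1) and Yomdin's theorem [Y] also give an entropy bound. For a compactly supported Hamiltonian diffeomorphism, the number of fibres over $S$ needed to $\varepsilon$-approximate the iterates of $L$ has exponential growth rate at most the topological entropy.

### Method

The upper bounds rest on a deformation lemma along causal curves in $N\times\mathbb R$. It extends the description of wrapped fibres in [GVZ, §7.1]; for the Lorentzian viewpoint on sheaves, see [JS]. The lower bounds rest on a functor that turns an arbitrary iterated cone of fibres into a complex of balls, with at most one ball per fibre.

The use of Čech-type resolutions comes from [GVZ]. The zigzag functions of §6.3 play the role of the Morse functions with small variation and large gradient in [ABC]. Bounding ranks by volumes through averaging is in the spirit of [CGG].

## 2. Setting

All sheaf functors are derived, and we work in derived $\infty$-categories.

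Let $M$ be a compact space; in this paper it is always homeomorphic to a polyhedron. The Tamarkin category $\mathcal T(M)$ consists of the sheaves $G$ on $M\times\mathbb R$ with $\Gamma_c(\{m\}\times(-\infty,t);G)=0$ for all $(m,t)$. We write $G_x$ for the restriction to $\{x\}\times\mathbb R$. For locally closed $Z\subset M$ we write
$$G_Z=G\otimes k_{Z\times\mathbb R},\qquad k_{Z,f}=k_{\{x\in Z,\ t\ge f(x)\}} .$$

Let $\mathcal T_D\subset\mathcal T(N)$ consist of the sheaves with microsupport in $\{\xi+\zeta\,dt:\zeta\ge|\xi|\}$. Let $P:\mathcal T(N)\to\mathcal T_D$ be the right adjoint of the inclusion, denoted $P'_{DT^*N}$ in [GVZ]. It is exact and commutes with $T_c$ and $\tau_c$. Put
$$W_{x,t}=Pk_{\{x\}\times[t,\infty)},\qquad H\otimes W_x=P(k_{\{x\}}\boxtimes H)\quad\text{for }H\in\mathcal T(\mathrm{pt}).$$
The hypothesis of [GVZ, Theorem 1.2] on $F\in\mathcal T_D$ is that each $F_x$ is a $\gamma$-limit of constructible sheaves, meaning finite iterated cones of sheaves $k_{[t,\infty)}[d]$.

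We use three known results.

**(Q) Quantization** [Gu, V]. A closed exact Lagrangian brane $L\subset D^*N$ has a quantization $F_L\in\mathcal T_D$. Outside the zero section, its microsupport is the conification of $L$, along which it is simple. It is $0$ for $t\ll0$ and the constant sheaf $k$ for $t\gg0$. For smooth $u$ with $|du|<1$, the sheaf $k_{N,u}$ is the quantization of a graph.

**(F) Comparison** [GVZ, §§4.3 and 5]. The functor $\Psi:G\mapsto(L\mapsto\operatorname{Hom}(F_L,G))$, from $\mathcal T_D$ to the derived category of filtered Fukaya modules, is exact and commutes with $T_c$ and $\tau_c$. It sends $F_L$ to the Yoneda module of $L$, and $W_{x,t}$ to $V_{x,t}$. By the Yoneda lemma, for smooth $u$ with $|du|<1$,
$$\operatorname{RHom}(k_{N,u},G)\simeq\operatorname{RHom}(\Psi k_{N,u},\Psi G).\tag{1}$$

**(S) Stability** [GVZ, §7.2]. For each $m$ there is a constant $C_m$ with the following property. Suppose $G$ has an $m$-step filtration whose graded pieces are finite direct sums, and let $(G_i)$ list all the summands. If $\gamma(G_i,X_i)<\delta$ for all $i$, then $G$ is within $C_m\delta$ of an object filtered by translates of the $X_i$. In particular,
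$$\ell(G,C_m\delta)\le\sum_i\ell(G_i,\delta).$$
We apply (S) only to negligible errors.

Theorems A and B hold both for Fukaya modules and in $\mathcal T_D$. For the second version, take $\Psi=\mathrm{id}$; then (F) is not needed. We prove the upper bounds in $\mathcal T_D$, and they pass to modules through $\Psi$. We prove the lower bounds in the target of $\Psi$.

**Sheets.** Call $x\in N$ *good* if it is a regular value of $\pi|_L$ and the points of the front of $L$ over $x$ have distinct heights. Since $L$ is embedded, local sheets of the front meet transversally. By Sard's theorem, the good points therefore form an open set of full measure.

Over a small neighbourhood $U$ of a good point, the front consists of graphs $f_1<\dots<f_m$, with $|p|=|df_j|$ on the $j$-th sheet. After straightening these graphs, $F_L$ is pulled back from $\mathbb R$ [KS, Proposition 5.4.5]. Simplicity then shows that
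$$F_L|_{U\times\mathbb R}\ \text{ has a filtration with graded pieces }\ k_{U,f_j}[d_j],\quad 1\le j\le m.\tag{2}$$
Let $m_L(x)$ be the number of points of $L$ over $x$. It is at least $1$ at good points, by (Q), and $\int_Nm_L\le\operatorname{Vol}(L)$ by the area formula. For good $x$ and any $y$, the object $(F_L)_x\otimes W_y$ is built from $m_L(x)$ fibres over $y$.

**Shears.** Let $\Phi(m,t)=(m,\Phi_m(t))$ be a homeomorphism of $M\times\mathbb R$, increasing in $t$. On $\mathcal T(M)$, the functor $\Phi_*$ is fibrewise composition with the kernel $k_{\{t'\ge\Phi_m(t)\}}$. Restriction of kernels gives morphisms $\Phi_*\to\Phi'_*$ for $\Phi\le\Phi'$. They are transitive, and they equal $\tau_c$ when $\Phi'=\Phi+c$. Hence, for $c,c'\ge0$,
$$-c\le\Phi_m(t)-t\le c'\quad\Longrightarrow\quad\gamma(G,\Phi_*G)\le c+c'.\tag{3}$$
We write $T_\varphi=\Phi_*$ when $\Phi_m(t)=t+\varphi(m)$.

**Cubes.** Fix a smooth triangulation of $N$. Cut each simplex into the $n+1$ pieces on which a given barycentric coordinate $\lambda_i$ is largest. The ratios $\lambda_j/\lambda_i$ identify such a piece with $[0,1]^n$, and the pieces are glued by isometries of faces. We call them *charts*. Let $\mathcal K_q$ be their subdivision into cubes of side $1/q$.

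On a cubulated $n$-manifold, the constant sheaf has the resolution by closed cells
$$k\simeq\Big[\bigoplus_{\dim e=n}k_{\bar e}\to\dots\to\bigoplus_{\dim e=0}k_{\bar e}\Big].\tag{4}$$
The analogous complex on the faces of one cell $\bar e$ resolves the sheaf $k_e$ of the open cell.

## 3. Causal deformations

A path $(x(s),t(s))$ in $N\times\mathbb R$ is *causal* if it is piecewise smooth and $\dot t\ge|\dot x|$. If $G\in\mathcal T_D$ and $\beta$ is causal, then
$$\Gamma_c([s,s');\beta^*G)=0\qquad(s<s').\tag{5}$$

To prove this, we may subdivide and reparametrize, so that $\beta$ is smooth and causal on all of $\mathbb R$. The map $(s,u)\mapsto(x(s),t(s)+u)$ is noncharacteristic for $G$. By [KS, Proposition 5.4.13], every covector in the microsupport of the pullback has $ds$-component $\langle\xi,\dot x\rangle+\zeta\dot t\ge0$. By the cut-off lemma [KS, Proposition 5.2.3], this property survives restriction to $u=0$, and on the line it gives (5).

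For $F\in\mathcal T_D$ and continuous maps $a,b:M\to N$ and $\varphi:M\to\mathbb R$, put
$$F(M;a,b,\varphi)=P\,b_*T_\varphi a^*F .$$
If $M$ is a point, this is $T_\varphi F_a\otimes W_b$.

**Lemma 3.1.** *Let $a,b,\chi,\psi$ be continuous on $M\times[0,1]$. Suppose that, for each $m\in M$, the paths $(a,\chi)(m,\cdot)$ and $(b,\psi)(m,\cdot)$ are causal. Then*
$$P\,b_*\big((T_{\chi+\psi}a^*F)_{M\times(0,1]}\big)=0 .$$

*Proof.* Let $G\in\mathcal T_D$. Let $G_1$ and $F_1$ be the pullbacks of $G$ and $F$ under
$$(m,s,t)\mapsto(b,t+\psi)\qquad\text{and}\qquad(m,s,t)\mapsto(a,t-\chi),$$
respectively. Put $F_2=(F_1)_{\{s>0\}}$. By adjunction, it suffices to show that $\operatorname{RHom}(G_1,F_2)=0$.

Let $J$ be $[0,1]$ with the topology whose proper open subsets are the intervals $[0,s)$. Let $\jmath:M\times[0,1]\times\mathbb R\to M\times J\times\mathbb R$ be the identity map. The stalk of $\jmath_*H$ at $(m,s,t)$ is $\Gamma(\{m\}\times[0,s]\times\{t\};H)$.

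By (5), the counit $\jmath^*\jmath_*G_1\to G_1$ is therefore an isomorphism. The paths $(a,t-\chi)$ are causal when traversed backwards, so (5) also gives $\jmath_*F_2=0$. Hence
$$\operatorname{RHom}(G_1,F_2)=\operatorname{RHom}(\jmath_*G_1,\jmath_*F_2)=0.\qquad\square$$

**Corollary 3.2.**

1. *Let $a_s,b_s:M\to N$, $0\le s\le1$, be homotopies whose tracks are piecewise smooth, with speeds at most $\lambda_1$ and $\lambda_2$. Then*
$$\gamma\big(F(M;a_0,b_0,0),F(M;a_1,b_1,0)\big)\le2(\lambda_1+\lambda_2).$$
2. *Let $B$ be a compact convex set and let $z$ lie in its relative interior. If $(a,\chi)$ and $(b,\psi)$ are causal along every segment issuing from $z$, then*
$$F(B;a,b,\chi+\psi)\simeq T_{\chi(z)+\psi(z)}F_{a(z)}\otimes W_{b(z)} .$$

*Proof.* (1) Put $\lambda=\lambda_1+\lambda_2$. By the lemma, the two objects are $F(M\times[0,1];a,b,\lambda s)$ and $F(M\times[0,1];a,b,\lambda(1-s))$. Now apply (3).

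(2) Apply the lemma in polar coordinates, which identify $\partial B\times(0,1]$ with $B\setminus\{z\}$. $\square$

Taking $F=k_{N,0}$ and $a$ constant in (2) gives the following. If $b$ is injective and $(b,f\circ b)$ is causal along the segments from $z$, then
$$Pk_{b(B),f}\simeq W_{b(z),f(b(z))}.\tag{6}$$

The next lemma controls error terms.

**Lemma 3.3.** *Let $\varphi$ be a $K$-Lipschitz function on the sets considered.*

1. *Let $Z$ be a locally closed union of open cells of $\mathcal K_q$, contained in a union $Z^+$ of closed $n$-cubes of $\mathcal K_q$. Then, with $C=C(N,K)$,*
$$\ell\big(P(T_\varphi F_L)_Z,\ C/q\big)\le Cq^n\int_{Z^+}m_L .$$
2. *Let $Z$ be a union of at most $2^n$ compact convex subsets of a chart, with $\operatorname{diam}Z\le\Lambda\delta$. Then $\ell(Pk_{Z,\varphi},\delta)\le C(N,K,\Lambda)$.*

*Proof.* Let $B$ be a compact convex subset of a chart, of diameter at most $\delta'$. Let $z$ lie in its relative interior, and let $x$ be a point of the chart with $\|x-z\|\le\delta'$.

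For a suitable $C_0=C_0(N)$, the graph of $C_0\|\cdot-z\|$ is causal along the segments from $z$. By (3), replacing $\varphi$ with $\varphi(z)+2C_0\|\cdot-z\|$ on $B$ costs $O(\delta')$. Apply Corollary 3.2(2), and then Corollary 3.2(1) with $M$ a point. For every $F\in\mathcal T_D$ this gives
$$\gamma\big(P(T_\varphi F)_B,\ T_{\varphi(z)}F_x\otimes W_z\big)\le C(N,K)\,\delta'.\tag{7}$$

For (1), filter $Z$ by dimension and resolve each open cell by its closed faces. We obtain a filtration with at most $(n+1)^2$ steps, whose summands are shifts of objects $P(T_\varphi F_L)_{\bar e}$. Each $n$-cube of $Z^+$ accounts for at most $9^n$ summands. In each such cube, choose a good point $x$ at which $m_L$ is at most its average over the cube. Then apply (7) and (S).

For (2), take the Čech resolution of the cover of $Z$ by the given convex sets. Tensor it with (4) for a grid of mesh $\delta/C'$. The number of steps is bounded in terms of $n$, so (7) and (S) give the claim when $C'=C'(N,K)$ is large. $\square$

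## 4. Proof of Theorem B(1)

Identify each closed $n$-cube of $\mathcal K_q$ with $[-1,1]^n$, equipped with the $\ell^1$ metric. The functions $\|u\|_1$ fit together into a continuous function $\phi:N\to[0,n]$. Along any segment in a cell issuing from the centre of that cell, $\phi$ increases at the $\ell^1$ speed of the segment.

The centres $z$ of the cells are the points of $\{-1,0,1\}^n$. Let $\rho_z$ be the $\ell^1$ distance to $z$ in the cubes containing $z$. The conical neighbourhoods $\{\rho_z\le1/2\}$ have disjoint interiors.

Fix $0<\rho_0<1/2$. Let $a:N\to N$ be the identity outside these neighbourhoods. Inside each of them, let $a$ collapse $\{\rho_z\le\rho_0\}$ to $z$, and stretch $[\rho_0,1/2]$ affinely onto $[0,1/2]$ along the rays from $z$. On each cube, $a$ is $\lambda$-Lipschitz from the $\ell^1$ metric to the Riemannian metric, where $\lambda=O_{\rho_0}(1/q)$. Take $q$ so large that $\lambda\le r/\rho_0$. The fibres of $a$ are compact and contractible, so
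$$F(N;a,a,0)\simeq F .$$

For each centre $z$, choose a geodesic $\beta_z:[0,1]\to N$ of length at most $r$ from $z$ to a point of $S$. Define
$$b_s=\beta_z\big(s(1-\rho_z/\rho_0)\big)\ \text{ on }\{\rho_z\le\rho_0\},\qquad b_s=a\ \text{ elsewhere}.$$
Then $b_0=a$, and the tracks of $b_s$ have speed at most $r$. Also $b_1(z)\in S$, and $b_1$ is $(r/\rho_0)$-Lipschitz on each cube. Put
$$G=F\big(N;a,b_1,(\lambda+r/\rho_0)\phi\big).$$
By Corollary 3.2(1) and (3),
$$\gamma(F,G)\le2r+n(\lambda+r/\rho_0).$$
This bound tends to $2(n+1)r$ when $q\to\infty$ and then $\rho_0\to1/2$.

The maps $a$ and $b_1$ are piecewise smooth on segments. Hence $(a,\lambda\phi)$ and $(b_1,r\phi/\rho_0)$ are causal along the radial segments of every closed cell. By (4) and Corollary 3.2(2), $G$ has an $(n+1)$-step filtration whose summands are shifted translates of $F_z\otimes W_{b_1(z)}$, one for each centre $z$.

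Under the hypothesis of [GVZ, Theorem 1.2], each summand is a limit of objects of $\langle S\rangle$. By (S), so is $G$. For $F=k_{N,0}$, the object $G$ itself lies in $\langle S\rangle$ and has depth at most $n+1$.

Now let $F=F_L$ and $\varepsilon>2(n+1)r$. Fix $\rho_0$ and $q$ so that the bound on $\gamma(F,G)$ is less than $\varepsilon$. For each $z$, choose a good point $x$ in the Riemannian ball $B_\delta(z)$ with
$$m_L(x)\le\operatorname{Vol}(L)/\operatorname{vol}B_\delta(z).$$
By Corollary 3.2(1), replacing $F_z$ with $F_x$ moves the corresponding summand by at most $2\delta$. By (S), a small $\delta$, independent of $L$, keeps the total error below $\varepsilon$. The resulting object is built from at most $C\operatorname{Vol}(L)$ fibres over $S$. $\square$

## 5. From iterated cones to complexes of balls

### 5.1. The construction

Let $f:N\to\mathbb R$ be $\kappa$-Lipschitz with $\kappa<1$. Put
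$$D(x,y)=d(x,y)+f(y)-f(x),\qquad B(x,\rho)=\{y:D(x,y)<\rho\}.$$
The function $D$ satisfies the triangle inequality, is additive along minimizing geodesics, and is at least $(1-\kappa)d$.

Fix $0<c<(1-\kappa)\operatorname{inj}N$. For $0<\rho\le c$, the sets $B(x,\rho)$ and $\{x:D(x,y)<\rho\}$ are star-shaped in normal coordinates, hence contractible. For $0<\rho,\rho'\le c$,
$$B(x,\rho)\subset B(x',\rho')\iff D(x',x)+\rho\le\rho'.\tag{8}$$
One direction is the triangle inequality. For the other, follow the geodesic from $x'$ through $x$ to the first point $y$ with $D(x',y)=\rho'$. Then $\rho\le D(x,y)=\rho'-D(x',x)$.

**Lemma 5.1.** *Let $0<\varepsilon<c$ and let $U\subset N$ be open. Suppose that (2) holds over the $c/(1-\kappa)$-neighbourhood of $U$, that one $f_j$ equals $f$ there, and that the others satisfy $|f_j-f|>c$. Suppose $\tau_\varepsilon(L)$ factors through an object $X$ with graded pieces $V_{x_i,t_i}[d_i]$. Put*
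$$\alpha=(c-\varepsilon)/2,\qquad\rho_i=t_i+\alpha-f(x_i).$$
*Then there is a bounded complex of sheaves $\mathcal C$ on $N$ such that:*

- *its terms are direct sums of the sheaves $k_{B(x_i,\rho_i)}$, with one summand for each $i$ such that $0<\rho_i\le c$;*
- *$k_U$ is a retract of $\mathcal C|_U$ in the derived category.*

*If the pieces of $X$ come from a filtration of depth $m$, the summands can be labelled by $0,\dots,m-1$ so that the differential strictly lowers the label.*

*Proof.* **Step 1: a functor to presheaves.** For a $1$-Lipschitz function $u$ on $N$ and any object $Y$, set
$$h_Y(u)=\operatorname*{colim}_{u'>u}\operatorname{RHom}(\Psi k_{N,u'},Y),$$
where $u'$ runs over the smooth functions with $|du'|<1$. Such functions approximate $u$ uniformly, so the colimit is filtered. It is contravariant in $u$.

For a nonempty open set $O\subset N$, the function
$$f_O(x)=f(x)+\min\Big(c,\ \sup_{y\in O}D(x,y)\Big)$$
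is $1$-Lipschitz and increases with $O$. Define a presheaf on the poset of nonempty open sets by
$$\Sigma_Y(O)=\operatorname{cone}\big(h_Y(f+c)\to h_Y(f_O)\big).$$
The functor $Y\mapsto\Sigma_Y$ is exact.

**Step 2: fibres.** By (1) and adjunction, $h_{V_{x,t}}(u)$ is $k$ if $u(x)<t$, and $0$ otherwise. Put $\rho=t-f(x)$. Then $\Sigma_{V_{x,t}}=0$ unless $0<\rho\le c$. In that case $\Sigma_{V_{x,t}}=\mathbf 1_B$ for $B=B(x,\rho)$, where
$$\mathbf 1_B(O)=\begin{cases}k&\text{if }\bar O\subset B,\\0&\text{otherwise.}\end{cases}$$
The sheafification of $\mathbf 1_B$ is $k_B$.

The presheaf $\mathbf 1_B$ is the increasing union of the presheaves represented by $B(x,\rho'')$, for $\rho''<\rho$. Hence
$$\operatorname{RHom}(\mathbf 1_B,\mathbf 1_{B'})=\operatorname*{Rlim}_{\rho''\uparrow\rho}\mathbf 1_{B'}(B(x,\rho'')).$$
This is $k$ in degree $0$ if $B\subset B'$, and it is $0$ otherwise.

Since there are no higher Ext groups, every derived morphism between bounded complexes of finite sums of such presheaves is represented by a chain map. Taking successive mapping cones, we represent $\Sigma_{T_\alpha X}$ by a complex with one summand $\mathbf 1_{B(x_i,\rho_i)}$ for each $i$ with $0<\rho_i\le c$. Its differential goes from later layers of the filtration to strictly earlier ones. Let $\mathcal C$ be its sheafification.

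**Step 3: the Lagrangian.** Let $G\in\mathcal T_D$ vanish for $t\ll0$. By (1), $h_{\Psi G}(u)$ is the fibre of
$$\Gamma(N\times\mathbb R;G)\to\Gamma(\{t\le u\};G).$$
Therefore
$$\Sigma_{\Psi G}(O)=\Gamma_c(\{f_O<t\le f+c\};G).$$

Take $G=T_\beta F_L$ with $0<\beta<c$, and take $O\subset U$. The sheets other than $f$ contribute nothing. Indeed, on this region each of their sheaves is zero or constant, and half-open intervals have no compactly supported cohomology.

Integrating first in $t$, we find that the sheet $f=f_j$ contributes $\Gamma_c(A_O^\beta;k)[d_j]$, where
$$A_O^\beta=\Big\{x:\sup_{y\in O}D(x,y)<\beta\Big\}.$$
The restriction maps and the morphisms $\tau$ are induced by the inclusions between these open sets.

As $O$ shrinks to $y$, the sets $A_O^\beta$ exhaust the contractible open set $\{x:D(x,y)<\beta\}$. So integration, $\Gamma_c(A_O^\beta;k)\to k[-n]$, is an isomorphism on stalks. Over $U$, the presheaf $\Sigma_{T_\beta L}$ thus sheafifies to $k_U[d_j-n]$, and $\tau$ induces the identity.

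Apply this to $T_\alpha L\to T_\alpha X\to T_{\alpha+\varepsilon}L$, and shift the degrees of $\mathcal C$. $\square$

We will use two elementary facts about such complexes.

- If $B$ is connected and open, a nonzero sheaf map $k_B\to k_{B'}$ exists only when $B\subset B'$. Hence the summands whose balls meet a given set form a subcomplex.
- If all the balls are contractible and contained in $U$, then every derived morphism $\mathcal C|_U\to k_U$ is represented by a chain map, because $\operatorname{RHom}(k_B,k_U)=k$.

### 5.2. Proof of Theorem B(2)

Suppose $\gamma(0_N,\langle S\rangle)<\varepsilon<c<\min(n\sigma,\operatorname{inj}N)$. Apply Lemma 5.1 with $f=0$ and $U=N$. We obtain a complex $\mathcal C$ of sheaves $k_{B(s,\rho)}$, with $(s,\rho)\in S\times(0,c]$, and a chain map $\mathcal C\to k_N$ with a derived right inverse.

Order $S\times(0,c]$ by (8), and let $\mathbf y(s,\rho)$ denote the representable presheaves of vector spaces on this poset. The matrices of $\mathcal C\to k_N$ define a chain map from a bounded complex of representables to the constant presheaf $k$.

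We resolve the constant presheaf using the length-filtered nerve from magnitude homology (see [O]):
$$\mathcal R^{-j}=\bigoplus_{(s_0,\dots,s_j)}\mathbf y\Big(s_0,\ c-\sum_{i=1}^jd(s_{i-1},s_i)\Big).$$
The sum runs over the sequences in $S$ of total length less than $c$ whose consecutive terms are distinct. The differential is the normalized simplicial differential.

Evaluated at $(s,\rho)$, this is the normalized chain complex of the simplicial set of sequences with
$$d(s,s_0)+\sum_id(s_{i-1},s_i)\le c-\rho .$$
Prepending $s$ is an extra degeneracy, so $\mathcal R$ is a resolution of $k$.

Representables are projective, so our chain map lifts to $\mathcal R$. Now replace $\mathbf y(s,\rho)$ with $k_{B(s,\rho)}$. We find that $k_N$ is a retract of the resulting complex of sheaves $\mathcal R'$.

Since $c<n\sigma$, this complex lies in degrees $-n+1,\dots,0$. Since $\Gamma(N;k_{B(s,\rho)})=k[-n]$, it follows that $H^0(N;\mathcal R')=0$. This contradicts $H^0(N;k)\ne0$.

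For the grid in the torus, put $\phi(x)=\sum_i\operatorname{dist}(x_i,2\sigma\mathbb Z)$. Use the cubulation by the cubes $2\sigma\mathbf m+[-\sigma,\sigma]^n$, whose cells have their centres in $S$. By (4) and (6), $Pk_{N,\phi}\in\langle S\rangle$. By (3), this object is within $n\sigma$ of the zero section. $\square$

### 5.3. Two facts about ball complexes

**Lemma 5.2.** *Let $R>2$, and let $\mathcal C$ be a ball complex covering $(0,R)^n$.*

1. *$\mathcal C$ has at least $2(R-2)^n/\omega_n$ summands.*
2. *Its summands cannot be labelled by $0,\dots,n-1$ so that the differential strictly lowers the label.*

*Proof.* Let $K$ be the closed unit ball about a point of $(1,R-1)^n$, and let $B$ be an open ball of radius at most $1$. If $B\subset K$, then $\Gamma(K;k_B)=k[-n]$. Otherwise, inversion at a point of $B\setminus K$ turns $K\setminus B$ into a nonempty intersection of two closed balls, so $\Gamma(K;k_B)=0$.

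Since $H^0(K;\mathcal C)\ne0$, some ball in degree $-n$ lies in $K$. So the unit balls about the centres in degree $-n$ cover $(1,R-1)^n$. The balls in degree $0$ cover $(0,R)^n$, because the augmentation is onto there. This proves (1).

For (2), consider the summands in degree $-j$ whose label is less than $j$, for all $j$. They form a subcomplex on which the augmentation vanishes. The quotient still covers $(0,R)^n$ and has nothing in degree $-n$. This contradicts the previous paragraph. $\square$

## 6. Proof of Theorem A

Write $F=F_L$. In a chart, $|Y|$ denotes the Lebesgue measure of a set $Y$, and $\mathbb B$ denotes the closed Euclidean unit ball. In this section, constants $C$ depend only on $N$.

### 6.1. Freezing coefficients

For a covector $p$ at $x$ with $|p|<1$, the set $\{v:|v|_x-p(v)\le1\}$ is an ellipsoid with a focus at $0$. It has one semi-axis $(1-|p|^2)^{-1}$ and $n-1$ semi-axes $(1-|p|^2)^{-1/2}$. Its Riemannian volume is therefore
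$$\omega_n(1-|p|^2)^{-(n+1)/2}.\tag{9}$$
This is the source of the weight in $\mathcal V(L)$.

Fix $0<\eta<1$. By Vitali's covering theorem, we can choose finitely many disjoint closed cubes $Q$ in the interiors of the charts, with rational vertices, such that the following hold.

**(a)** Formula (2) holds over a neighbourhood $U_Q$ of $Q$, with a positive gap between the sheets. On $U_Q$, each $f_j$ is $\kappa$-Lipschitz for the distance $d$, for some $\kappa<1$.

**(b)** For each sheet there is an ellipsoid $E_{Q,j}$, with $0$ in its interior, whose gauge $g_{Q,j}$ satisfies
$$(1+\eta)^{-1}g_{Q,j}(v)\le|v|_x-df_j(x)v\le g_{Q,j}(v)\qquad(x\in U_Q).\tag{10}$$

**(c)** The complement $Z$ of the cubes satisfies $\int_Zm_L\le\eta^{n+1}$.

Indeed, (a) and (b) hold for all small cubes around any good point in the interior of a chart.

Put $w_{Q,j}=\omega_n|Q|/|E_{Q,j}|$. By (9) and (10), this agrees with the contribution of the $j$-th sheet over $Q$ to $\mathcal V(L)$, up to a factor $(1+\eta)^n$. Hence
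$$w:=\sum_{Q,j}w_{Q,j}\longrightarrow\mathcal V(L)\qquad(\eta\to0).$$

For small $\varepsilon$, choose $q\sim(\eta\varepsilon)^{-1}$ so that all the cubes $Q$ are subcomplexes of $\mathcal K_q$. By Lemma 3.3(1) and (c),
$$\ell(PF_Z,\ C\eta\varepsilon)\le C\eta\,\varepsilon^{-n}.\tag{11}$$
Below, $o(1)$ and $O(\varepsilon^j)$ refer to $\varepsilon\to0$ with all other parameters fixed.

### 6.2. The lower bound

Suppose $\tau_\varepsilon(L)$ factors through an object $X$ of finite length. Fix a pair $(Q,j)$, and write $E=E_{Q,j}$ and $g=g_{Q,j}$. Extend $f_j$ to a $\kappa$-Lipschitz function $f$ on $N$.

Apply Lemma 5.1 with $c=(1+\eta)\varepsilon$, taking for $U$ a neighbourhood of $Q$ that is relatively compact in $U_Q$. Keep only the subcomplex $\mathcal C$ formed by the balls $B_i=B(x_i,\rho_i)$ that meet $Q$. For small $\varepsilon$ these balls lie in $U$. We thus have a chain map $\mathcal C\to k$ with a derived right inverse over $\operatorname{int}Q$.

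Integrating (10) along the minimizing geodesic from $y$ to $x$ gives
$$g(x-y)\le(1+\eta)D(x,y)$$
whenever $x$ and $y$ are close to $Q$ and to each other. Put
$$\widehat B_i=\{y:g(x_i-y)<(1+\eta)\rho_i\}.$$
Then $B_i\subset\widehat B_i$. By (8), $B_i\subset B_{i'}$ implies $\widehat B_i\subset\widehat B_{i'}$.

The same matrices therefore define an augmented complex $\widehat{\mathcal C}$ of the sheaves $k_{\widehat B_i}$. The inclusions give a chain map $\mathcal C\to\widehat{\mathcal C}$ compatible with the augmentations. So the augmentation of $\widehat{\mathcal C}$ also has a right inverse over $\operatorname{int}Q$.

Make a linear change of coordinates that turns $(1+\eta)^2\varepsilon E$ into a ball of radius $1$. Then $\widehat{\mathcal C}$ becomes a ball complex. The cube $Q$ becomes a parallelepiped of fixed shape and of volume $(1+\eta)^{-2n}w_{Q,j}\varepsilon^{-n}$. This parallelepiped contains
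$$(1-o(1))\,\frac{w_{Q,j}\,\varepsilon^{-n}}{(1+\eta)^{2n}(R+2)^n}$$
open cubes of side $R$ at mutual distance at least $2$. The balls meeting one of these cubes form a ball complex covering it, so there are at least $\nu(R)$ of them. No ball meets two of the cubes.

Each fibre counted here has $(x_i,t_i)$ within $O(\varepsilon)$ of the graph of $f_j$ over $Q$. So different pairs $(Q,j)$ count different graded pieces of $X$. Summing and letting $\eta\to0$, we get
$$\liminf_{\varepsilon\to0}\varepsilon^n\ell^r(L,\varepsilon)\ge\frac{\nu(R)}{(R+2)^n}\,\mathcal V(L)\qquad\text{for every }R.\tag{12}$$

These operations preserve the labels of Lemma 5.1. Taking one pair $(Q,j)$ and $R=3$, Lemma 5.2(2) proves Theorem A(3).

### 6.3. The upper bound for $\ell$

We raise each sheet by at most $\varepsilon$, so that it becomes a union of causal cones.

Fix $(Q,j)$, and write $f=f_j$ and $E=E_{Q,j}$. Choose a linear map $A$ and $0\le\mu<1$ with $E=A(\mathbb B+\mu e_1)$. Put $h=\varepsilon/n$ and
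$$\phi(u)=\sum_i\operatorname{dist}(u_i,2h\mathbb Z)\in[0,\varepsilon],\qquad\Theta(u)=A\big(u+\mu\phi(u)e_1\big).$$
The function $u_1\mapsto u_1+\mu\phi(u)$ has slopes $1\pm\mu$. Hence $\Theta$ is a piecewise linear homeomorphism of $\mathbb R^n$. It is bi-Lipschitz uniformly in $\varepsilon$, and $\Theta-A=O(\varepsilon)$. On $Q$, define
$$\phi_{Q,j}=\min\big(\phi\circ\Theta^{-1},\ \operatorname{dist}(\cdot,\partial Q)\big).$$

Cubulate $\mathbb R^n$ by the cubes $2h\mathbf m+[-h,h]^n$. The centres of the cells form the lattice $h\mathbb Z^n$. By (4), the object $Pk_{Q,f+\phi_{Q,j}}$ has an $(n+1)$-step filtration with one summand for each closed cell $\bar e$ such that $\Theta(\bar e)$ meets $Q$. The number of these cells is
$$(1+o(1))\frac{|Q|}{|\det A|\,h^n}=(1+o(1))\,n^nw_{Q,j}\,\varepsilon^{-n}.$$

For all but $O(\varepsilon^{1-n})$ of them, $\Theta(\bar e)$ lies in $Q$ at distance at least $\varepsilon$ from $\partial Q$. Along a radial segment of such a cell, with velocity $v$, we have
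$$\dot\phi=\|v\|_1,\qquad\dot\Theta=A\big(v+\mu\|v\|_1e_1\big)\in\|v\|_1E .$$
By (10), the path $(\Theta,f\circ\Theta+\phi)$ is causal. By (6), the corresponding summand is a single fibre.

For each remaining cell, $Q\cap\Theta(\bar e)$ is a union of at most $2^n$ convex sets and has diameter $O(\varepsilon)$. Lemma 3.3(2) and (S) now give, for every fixed $\eta'>0$,
$$\ell(Pk_{Q,f+\phi_{Q,j}},\ \eta'\varepsilon)\le(1+o(1))\,n^nw_{Q,j}\,\varepsilon^{-n}.\tag{13}$$

For $x\in Q$, define $\Phi_x(t)-t$ by interpolating linearly the values $\phi_{Q,j}(x)$ at the heights $t=f_j(x)$, and extend it as a constant beyond the extreme sheets. Outside the cubes, put $\Phi_x=\mathrm{id}$. When $\varepsilon$ is smaller than the gaps between sheets, $\Phi$ is an increasing homeomorphism with $0\le\Phi_x(t)-t\le\varepsilon$. By (3), the sheaf $F'=\Phi_*F$ satisfies $\gamma(F,PF')\le\varepsilon$.

There is a fibre sequence
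$$F_Z\to F'\to\bigoplus_QF'_Q ,$$
and each $F'_Q$ is filtered by shifts of the sheaves $k_{Q,f_j+\phi_{Q,j}}$. Choose $\eta'$ small in terms of $\eta$ and the numbers of sheets. Then (13) and (S) approximate $\bigoplus_QPF'_Q$ within $\eta\varepsilon$. Combining this with (11) by one more application of (S), we obtain
$$\ell\big(F,(1+C\eta)\varepsilon\big)\le(n^nw+C\eta+o(1))\,\varepsilon^{-n}.$$
Letting $\eta\to0$ gives
$$\limsup_{\varepsilon\to0}\varepsilon^n\ell(L,\varepsilon)\le n^n\mathcal V(L).\tag{14}$$
Together with (12), this shows that $\nu(R)\le n^n(R+2)^n<\infty$.

### 6.4. The upper bound for $\ell^r$

**Lemma 6.1.** *Let $G'\to G\to G''$ be a fibre sequence in $\mathcal T(N)$.*

1. *If the composite $PG\to PG''\to T_\varepsilon PG''$ factors through an object of length $l$, then*
$$\ell^r(PG,\varepsilon+\delta)\le l+\ell^r(PG',\delta).$$
2. *If the fibres of $\tau_\varepsilon(G')$ and $\tau_\varepsilon(G'')$ have disjoint closed supports, then*
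$$\ell^r(PG,\varepsilon)\le\ell^r(PG',\varepsilon)+\ell^r(PG'',\varepsilon).$$

*Proof.* (1) Let $X$ be the given object. Then $\tau_\varepsilon(PG)$ factors through the pullback
$$Y=X\times_{T_\varepsilon PG''}T_\varepsilon PG,$$
which lies in a fibre sequence $T_\varepsilon PG'\to Y\to X$. Suppose $\tau_\delta(T_\varepsilon PG')$ factors through $X'$. Then $\tau_\delta(Y)$ factors through the pushout $X'\sqcup_{T_\varepsilon PG'}Y$, which is an extension of $X$ by $X'$.

(2) Let $H'\to H\to H''$ be the sequence of fibres of $\tau_\varepsilon$. It splits, by the hypothesis on supports. Suppose $\tau_\varepsilon(PG')$ and $\tau_\varepsilon(PG'')$ factor through $X'$ and $X''$. The fibres $K'$ of $PG'\to X'$ and $K''$ of $PG''\to X''$ then map to $PH'$ and $PH''$.

Let $X$ be the cone of the composite $K'\oplus K''\to PH\to PG$. It is an extension of $X''$ by $X'$, and $\tau_\varepsilon(PG)$ factors through it. $\square$

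**The model complex.** Fix $R$, and a ball complex with $\nu(R)$ summands covering $(0,R)^n$. Apply $R\mathcal Hom(-,k)$, which sends $k_B$ to $k_{\bar B}$. We obtain a complex $\mathcal C^\vee$ of constant sheaves on closed balls, and a chain map $k\to\mathcal C^\vee$ with a derived left inverse over $(0,R)^n$.

Fix $(Q,j)$, and keep the notation $f,E,g,A$ from above. Tile the chart with the parallelepipeds
$$\Pi=\varepsilon A\big(R\mathbf m+(0,R)^n\big),$$
and transport $\mathcal C^\vee$ to each of them. Keep those tiles that lie in $Q$ together with all their transported balls. There are at most $w_{Q,j}(R\varepsilon)^{-n}$ such tiles, and they fill $Q$ up to measure $o(1)$.

**Lifting to fibres.** The balls of the transported complex $\mathcal C^\vee_\Pi$ have the form $B_i=x_i+\varepsilon\rho_iE$, with $0<\rho_i\le1$. Put
$$\phi_i(y)=\varepsilon(1-\rho_i)+g(y-x_i).$$
Then $0\le\phi_i\le\varepsilon$ on $B_i$. If $B_i\subset B_{i'}$, then $g(x_i-x_{i'})\le\varepsilon(\rho_{i'}-\rho_i)$, and so $\phi_{i'}\le\phi_i$.

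The matrices of $\mathcal C^\vee_\Pi$ therefore define a complex $\widetilde{\mathcal C}_\Pi$ of the sheaves $k_{B_i,f+\phi_i}$. By (10), the graph of $f+\phi_i$ is causal along the segments from $x_i$. By (6), $P\widetilde{\mathcal C}_\Pi$ has length at most $\nu(R)$.

Let $Y_\Pi$ be the union of the closed $n$-cubes of $\mathcal K_q$ contained in $\Pi$, and put $Y=\bigsqcup_\Pi Y_\Pi$. We have morphisms
$$k_{Q,f}\to\widetilde{\mathcal C}_\Pi\to T_{f+\varepsilon}\big(\mathcal C^\vee_\Pi\boxtimes k_{[0,\infty)}\big)\to k_{Y_\Pi,f+\varepsilon}.$$
The first has the same matrix as $k\to\mathcal C^\vee_\Pi$. The second is termwise restriction. The third is restriction to $Y_\Pi$ followed by the left inverse. The composite is the restriction map.

Hence $Pk_{Q,f}\to T_\varepsilon Pk_{Y,f}$ factors through $\bigoplus_\Pi P\widetilde{\mathcal C}_\Pi$. This object has length at most $w_{Q,j}\,\nu(R)(R\varepsilon)^{-n}$.

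**Gluing.** Every point of $\Pi\setminus Y_\Pi$ is within $\sqrt n/q$ of $\partial\Pi$. So $|Q\setminus Y|\le C_\eta/R+o(1)$, where $C_\eta$ denotes constants independent of $R$ and $\varepsilon$. Lemma 3.3(1), applied to the zero section with $\varphi=f$, gives
$$\ell(Pk_{Q\setminus Y,f},\ C\eta\varepsilon)\le(C_\eta/R+o(1))\,\varepsilon^{-n}.$$
By Lemma 6.1(1),
$$\ell^r\big(Pk_{Q,f},(1+C\eta)\varepsilon\big)\le\Big(w_{Q,j}\frac{\nu(R)}{R^n}+\frac{C_\eta}R+o(1)\Big)\varepsilon^{-n}.$$

For small $\varepsilon$, the strips $\{x\in Q,\ f_j\le t\le f_j+(1+C\eta)\varepsilon\}$ are pairwise disjoint. By Lemma 6.1(2), these bounds add over all pairs $(Q,j)$ with no loss of accuracy. Finally, apply Lemma 6.1(1) to $F_Z\to F\to\bigoplus_QF_Q$ and use (11):
$$\ell^r\big(F,(1+C\eta)\varepsilon\big)\le\Big(w\,\frac{\nu(R)}{R^n}+\frac{C_\eta}R+C\eta+o(1)\Big)\varepsilon^{-n}.$$
Let $\varepsilon\to0$, then $R\to\infty$ along a suitable sequence, and then $\eta\to0$. We obtain
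$$\limsup_{\varepsilon\to0}\varepsilon^n\ell^r(L,\varepsilon)\le\mathcal V(L)\,\liminf_{R\to\infty}\frac{\nu(R)}{R^n}.\tag{15}$$

### 6.5. Conclusion

We have $\mathcal V(L)>0$. So (12) and (15) show that $\nu(R)/R^n$ converges to a limit $\theta_n$, and that $\varepsilon^n\ell^r(L,\varepsilon)\to\theta_n\mathcal V(L)$. This is part (1). Part (2) and the bound $\theta_n\le n^n$ follow from $\ell^r\le\ell$ and (14). Lemma 5.2(1) gives $\theta_n\ge2/\omega_n$. Part (3) was proved in §6.2. $\square$
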